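\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Aa{{\mathcal A}}
\def\Ea{{\mathcal E}}
\def\Qa{{\mathcal Q}}
\def\Ra{{\mathcal R}}
\def\Ta{{\mathcal T}}
\def\Xa{{\mathcal X}}
\def\rd{{\rm d}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\prf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Long time behavior of conservative Kraichnan equations:\\
thermalization of the Hamiltonian spherical spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
We study the closed system of non-linear Kraichnan equations that
describes Newton's dynamics of a spherical spin glass in the limit of
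many spins. There is no noise and no friction. For polynomial mixtures
whose lowest degree is even and at least four, we prove that
equilibrium correlations decay exponentially at every temperature above
the dynamical transition, and do not decay below it. Above the
transition, the system thermalizes after any small quench: correlation
and response converge exponentially to those of the equilibrium selected
by the energy. The interaction is not assumed to be weak. The main tool
is an $H$-theorem for the linearized equations which retains their full
memory.

\medskip
\noindent{\bf Mathematics Subject Classification:} 82C44, 82C05, 45G10, 46L54.

\section{Introduction}

This paper concerns the long time behaviour of the Kraichnan equation
\begin{equation}\label{kr}
(\partial_s^2+\mu(s))R(s,t)=\int_t^s k(s,u)R(s,u)R(u,t)\,\rd u,\qquad s>t,
\end{equation}
with $R(s,t)=0$ for $s\le t$ and $\partial_sR(t^+,t)=1$, when the
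kernel $k$ is produced by the solution itself.

Equations of this type go back to Kraichnan \cite{Kr}. Frisch and
Bourret \cite{FB} related them to differential equations for
non-commutative processes. Guionnet and Mazza \cite{GM} found the
asymptotics of the first order equation for a given non-negative kernel,
as a step towards the self-consistent system obtained in \cite{BDG} for
the Langevin dynamics of spherical spin glasses. That system was then
solved at sufficiently high temperature in \cite{DGM}; see \cite{Se}
for the energy at low temperature. In these works a heat bath provides
the dissipation, and $R$ is positive. For an isolated system $R$
oscillates and nothing dissipates. The question is then whether the
system can serve as its own heat bath. We answer it near equilibrium,
in the whole ergodic phase.

\medskip
Let $\nu(x)=\sum_p g_px^p$ be a polynomial with $g_p\ge0$. Let $H_p$ be
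independent homogeneous Gaussian polynomials on $\R^N$ with
$\E H_p(x)H_p(y)=Ng_p(x\cdot y/N)^p$, and put
$H^\lambda=\sum_p\lambda_pH_p$. Newton's equation on the sphere
$|x|^2=N$, with potential $-H^\lambda$, reads
\begin{equation}\label{newton}
\ddot x=\nabla H^\lambda(x)-N^{-1}\big(|\dot x|^2+x\cdot\nabla H^\lambda(x)\big)x .
\end{equation}
Up to time $0$ the system is in equilibrium at inverse temperature
$\beta$, with all couplings equal to $1$. At time $0$ the couplings jump
to $\lambda=(\lambda_p)$. Set $\lambda_p(s)=1$ for $s<0$,
$\lambda_p(s)=\lambda_p$ for $s\ge0$, and
$$\nu_{s,t}(x)=\sum_pg_p\lambda_p(s)\lambda_p(t)x^p,\qquad
\nu_\lambda(x)=\sum_pg_p\lambda_p^2x^p .$$
As $N\to\infty$, the correlation $C$ and the response $R$ satisfy
(\ref{kr}) together with
\begin{equation}\label{corr}
\begin{gathered}
k(s,t)=\nu''_{s,t}(C(s,t)),\qquad C(s,s)=1,\\
C(s,t)=\iint_{\R^2}R(s,u)\,\nu'_{u,v}(C(u,v))\,R(t,v)\,\rd u\,\rd v .
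\end{gathered}
\end{equation}
The constraint $C(s,s)=1$ determines $\mu$. In the equivalent form
(\ref{half}) below, these are the equations derived and solved
numerically by Cugliandolo, Lozano and Nessi \cite{CLN}.

The equilibrium solution is $C=c(s-t)$, $R=r(s-t)$,
$\mu=\beta^{-1}+\beta\nu'(1)$. Here $r=-\beta c'1_{(0,\infty)}$, and $c$
is the even function solving the frictionless mode-coupling equation
\cite{BGS,Le}
\begin{equation}\label{mct}
c''(\tau)+\beta^{-1}c(\tau)+\beta\int_0^\tau\nu'(c(\tau-u))c'(u)\,\rd u=0,
\quad c(0)=1,\ c'(0)=0 .
\end{equation}
The dynamical transition $\beta_d$ is given by
$\beta_d^{-2}=\max_{0<q<1}(1-q)\nu'(q)/q$.

\medskip
\noindent{\bf Hypothesis:} The smallest $p$ with $g_p>0$, denoted by
$p_0$, is even and at least $4$.

\medskip
This includes the pure models $\nu(x)=x^p$ for even $p\ge4$. Some
hypothesis is needed, since the model $p=2$ is integrable and does not
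thermalize \cite{CLNPT}. Our first result is a dichotomy for the
stationary solution.

\begin{theo}\label{mixing}
For every $\beta>0$, $c(\tau)$ converges as $\tau\to\infty$ to the
largest root $q\in[0,1)$ of $q=\beta^2(1-q)\nu'(q)$. If
$\beta\ge\beta_d$, this root is positive. If $\beta<\beta_d$, then $c$
and $r$ decay exponentially.
\end{theo}

Let $\beta<\beta_d$. By a {\it solution} we mean a solution of
(\ref{kr}), (\ref{corr}) which agrees with the equilibrium at negative
times, and such that, on each quadrant $\{s,t\le s_1\}$, $\mu$ is
bounded and $C,R$ are continuous and exponentially small in $|s-t|$.
Our main result is the following.

\begin{theo}\label{main}
Let $\beta<\beta_d$. There are $\varepsilon,\eta,M>0$ such that, if
$\max_p|\lambda_p-1|<\varepsilon$, there is a unique solution, and for
$s\ge t\ge0$
$$|C(s,t)-c_\infty(s-t)|+|R(s,t)+\beta_\infty c_\infty'(s-t)|\le Me^{-\eta s}.$$
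Here $c_\infty$ solves (\ref{mct}) for the pair
$(\beta_\infty,\nu_\lambda)$, and $\beta_\infty>0$ is fixed by
conservation of energy:
\begin{equation}\label{energy}
\frac1{2\beta_\infty}-\beta_\infty\sum_pg_p\lambda_p^2
=\frac1{2\beta}-\beta\sum_pg_p\lambda_p .
\end{equation}
\end{theo}

Thus stationarity, the fluctuation-dissipation relation and a single
temperature are restored by the deterministic dynamics alone. The
quench changes the energy by an amount of order $N$, and it is held
fixed as time goes to infinity. The result applies to the flow
(\ref{newton}) itself.

\begin{theo}\label{finite}
In the setting of Theorem \ref{main}, let $x(0)$ have density
proportional to $\exp(\beta\sum_pH_p)$ on the sphere, and let
$\dot x(0)$ be a centered Gaussian tangent vector with covariance
$\beta^{-1}I$. Then, for $s,t\ge0$ and in probability as $N\to\infty$,
$$N^{-1}x(s)\cdot x(t)\to C(s,t),\qquad N^{-1}|\dot x(s)|^2\to K(s),$$
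where $K(s)=\partial_1\partial_2C(s,s)$ converges exponentially fast to
$1/\beta_\infty$.
\end{theo}

We also show in Proposition \ref{chaos} that the non-commutative process
whose trace is $r$ grows exponentially in $L^2$, although $r$ decays.
This is the mean field form of a positive Lyapunov exponent, which was
computed numerically in \cite{BLB,CPSS}.

\medskip
Existence for mode-coupling equations is classical \cite{Ha}. G\"otze
and Sj\"ogren \cite{GS} determined the long time behaviour in the
overdamped case, where the solution is completely monotone. Franosch
\cite{Fr} proved that the limit of $c$ exists when inertia comes with a
positive friction. Both arguments use the damping. For two-time
equations with memory, the $H$-theorems that we know of require a
Markovian closure or a gradient expansion \cite{CFS,NO}. For the
analogous equations of the SYK model, thermalization was observed
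numerically, and derived when the degree of the interaction is sent to
infinity \cite{EKSS,LK}. We know of no earlier proof of Theorem
\ref{mixing} or \ref{main}, at any temperature.

We do not treat large quenches, nor aging below the transition, and $N$
always goes to infinity before time. The parity of $p_0$ is used only
for Theorem \ref{mixing}. The other proofs apply to any $p_0\ge3$ once
$c$ is known to decay exponentially, but we have not proved this decay
for the pure model $p=3$.

\medskip
The article is organized as follows. Section \ref{s.stat} deals with
the stationary solution. In section \ref{s.fixed} we write the two-time
equations as a fixed point problem. Section \ref{s.lin} contains the
$H$-theorem, and section \ref{s.quench} the proof of Theorem
\ref{main}. The limit $N\to\infty$ is taken in section \ref{s.limit}.

Rescaling time and replacing $\nu$ by $\beta^2\nu$, we assume from now on
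that $\beta=1$. The letter $M$ denotes finite constants. Convolutions of
functions of a frequency are taken with respect to $\rd\omega/2\pi$.

\section{Asymptotic behaviour of the stationary solution}\label{s.stat}

\subsection{The spectral measure}

Let $m$ be real, even, continuous and positive definite, with Laplace
transform $F$. The solution of $c''+c+m*c'=0$ with $c(0)=1$, $c'(0)=0$,
and the function $r=-c'$, have Laplace transforms
\begin{equation}\label{lap}
\hat r=\frac1A,\quad A(z)=z^2+1+zF(z),\qquad
\hat c=\frac{z+F}{A}=\frac{1-\hat r}{z}=\frac1{z+(z+F)^{-1}} .
\end{equation}
Hence $\Re\hat c>0$ for $\Re z>0$. By Herglotz's theorem $c$ is positive
definite, so $|c|,|c'|,|c''|\le1$. Starting from $c_0=1$, let $c_{n+1}$
be the solution for $m=\nu'(c_n)$. By Gronwall's lemma, $c_n$ converges
locally uniformly to the unique solution $c$ of (\ref{mct}). Therefore
$c(\tau)=\int e^{i\omega\tau}\rd\sigma(\omega)$ for a symmetric
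probability measure $\sigma\ne\delta_0$.

From now on $m=\nu'(c)$, whose spectral measure is
$\sigma_m=\sum_ppg_p\sigma^{*(p-1)}$. For $z=\eta+i\omega$ with
$0<\eta\le1$, the functions $P=\Re\hat c$ and $Q=\Re F$ are $\pi$ times
the Poisson integrals of $\sigma$ and $\sigma_m$. They satisfy
\begin{equation}\label{ineq}
P\ge\frac Q{|A|^2},\qquad PQ\le|z+F|^2,\qquad PQ\le\frac{1+\nu'(1)}{|z|^2}.
\end{equation}
The first two bounds follow from $\Re(1/\hat c)\ge Q/|z+F|^2$ and
$P=|\hat c|^2\Re(1/\hat c)\le1/\Re(1/\hat c)$. For the third, note that
$|z\hat r|=|z+z^{-1}+F|^{-1}\le1/Q$. Thus
$P\le(\eta+1/Q)/|z|^2$, and $\eta Q\le\nu'(1)$.

Let $S$ and $\alpha$ be the densities, with respect to
$\rd\omega/2\pi$, of the absolutely continuous parts of $\sigma$ and
$\sigma_m$.

\begin{lem}\label{ac}
The measure $\sigma$ is absolutely continuous on $\R\setminus\{0\}$.
For $j\ge2$, $S^{*j}$ is bounded below by a positive constant on every
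compact set.
\end{lem}

\prf Let $\sigma_1\neq0$ be the restriction of $\sigma$ to a set
$\{\epsilon\le|\omega|\le1/\epsilon\}$, and let $f$ be its Fourier
transform. Define $P_1,Q_1$ from $\sigma_1$ and $\sigma_1^{*(p_0-1)}$ as
$P,Q$ are defined from $\sigma$ and $\sigma_m$. Then
$P_1Q_1\le M/\omega^2$ by (\ref{ineq}), while $P_1\le M$ for
$|\omega|\le\epsilon/2$. By Parseval's formula,
$$\pi\int_0^\infty f^{p_0}e^{-2\eta\tau}\rd\tau=\int P_1Q_1\,\rd\omega\le M$$
uniformly in $\eta$. Since $p_0$ is even, $f^{p_0/2}\in L^2$. So
$\sigma_1^{*(p_0-1)}$ is absolutely continuous, and $\alpha\not\equiv0$.

Almost everywhere on the imaginary axis, $A$ has a finite boundary
value, $2P\to S$ and $2Q\to\alpha$. By (\ref{ineq}), $S>0$ almost
everywhere on $\{\alpha>0\}$. Moreover
$\alpha\ge p_0g_{p_0}S^{*(p_0-1)}$, and $S^{*j}$ is lower
semicontinuous for $j\ge2$. Hence $S>0$ almost everywhere on some
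interval $(x-\ell,x+\ell)$, and by symmetry on its mirror image. As
$p_0-1$ is odd and at least $3$, it follows that $S^{*(p_0-1)}>0$ on
$(x-3\ell,x+3\ell)$. Iterating, we find that $S>0$ almost everywhere.
This gives the lower bound on $S^{*j}$.

Consequently $Q$ is bounded below, uniformly in $\eta$, when $\omega$
stays bounded. The last bound in (\ref{ineq}) then shows that $P$ is
locally bounded away from $\omega=0$, uniformly in $\eta$. \qed

By the Riemann--Lebesgue lemma, $c(\tau)\to q:=\sigma(\{0\})$. Letting
$z\downarrow0$ in $z\hat c=1-1/A$ gives $q=\nu'(q)/(1+\nu'(q))$. Let
$q_*$ be the largest root of this equation, and let $q_n$ be the mass at
$0$ of the spectral measure of $c_n$. The same computation gives
$q_{n+1}\ge\nu'(q_n)/(1+\nu'(q_n))$. Since $q_0=1$, we have
$q_n\ge q_*$ for all $n$, and so $q\ge\limsup q_n\ge q_*$. This proves
the first two assertions of Theorem \ref{mixing}.

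\subsection{Vanishing correlations}

\begin{prop}\label{expo}
If $q=0$, then $c$ is smooth and each of its derivatives, including $c$
itself, decays exponentially. On $\Re z\ge0$ we have
$|A(z)|\asymp1+|z|^2$. On the imaginary axis, with $a(\omega)=A(i\omega)$,
\begin{equation}\label{fdt}
S=\frac\alpha{|a|^2},\qquad a-\bar a=i\omega\alpha,\qquad
\alpha=\sum_ppg_pS^{*(p-1)},
\end{equation}
and $S,\alpha$ are positive, continuous and rapidly decreasing.
\end{prop}

\prf {\it Step 1: $c\in L^{p_0}$.} Every power of $c$ is positive
definite, so $\int_0^\infty c^pe^{-2\eta\tau}\rd\tau\ge0$. Use the second
bound of (\ref{ineq}) for $|\omega|\le1$ and the third for $|\omega|>1$.
Parseval's formula gives
$$p_0g_{p_0}\int_0^\infty c^{p_0}e^{-2\eta\tau}\rd\tau
\le\frac1\pi\int PQ\,\rd\omega\le M+M\int_0^\infty m^2e^{-2\eta\tau}\rd\tau .$$
Since $c\to0$, we have $m^2\le Mc^{2p_0-2}=o(c^{p_0})$. The last term is
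therefore absorbed by the left side, up to a constant.

{\it Step 2: $c\in L^2$.} By Step 1, $m\in L^{p_0/(p_0-1)}$. By the
Hausdorff--Young inequality, $F(\eta+i\,\cdot)$ is bounded in
$L^{p_0}\subset L^4_{\rm loc}$. For $|\omega|\le2$, $Q$ is bounded below
and thus $P\le M|z+F|^2$. Hence $\int_{-2}^2P^2\rd\omega\le M$.

On an interval $I=[j,j+1]$ with $|j|\ge2$, the inequality
$\sigma_m\ge p_0g_{p_0}\,\sigma*\sigma^{*(p_0-2)}$ and Lemma \ref{ac}
give $Q\ge M^{-1}\int_IP$. Then (\ref{ineq}) yields
$$\int_IP^2\le\Big(\sup_IP\Big)\int_IP\le M/j^2 .$$
Summing over $j$ and letting $\eta\to0$, we get $c\in L^2$.

{\it Step 3: $r\in L^1$.} Now $m\in L^1$. So $F$ is bounded and
continuous on $\Re z\ge0$, and $\Re F>0$ there. Since $A(0)=1$ and
$A=z(z+z^{-1}+F)$, the function $A$ has no zero, and
$|A|\asymp1+|z|^2$. In particular $r\in L^2$.

Put $k=\nu''(c)$. Then $kr=-m'$ belongs to $L^1$, and
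$A=z^2+\mu-\widehat{kr}$ with $\mu=1+\nu'(1)$. Thus $A/(z+1)^2$ is a
zero-free element of the Wiener algebra of the half-line. It is
invertible in this algebra by the Paley--Wiener lemma \cite{PW}, and so
$r\in L^1$.

{\it Step 4: exponential decay.} For $(\eta,u)$ near $(0,r)$ in
$\R\times L^1(\R^+)$, let $\Phi(\eta,u)\in L^1$ have Laplace transform
$((z-\eta)^2+\mu-\widehat{ku})^{-1}$. This map is smooth and
$\Phi(0,r)=r$. Its derivative in $u$ is $v\mapsto r*r*(kv)$. This
operator is compact because $k\to0$, and it has no non-zero fixed vector
by Gronwall's lemma.

The implicit function theorem gives $u_\eta=\Phi(\eta,u_\eta)$ for small
$\eta>0$. Both $e^{-\eta\tau}u_\eta$ and $r$ solve (\ref{kr}) with the
kernel $k$, so they coincide. Hence $e^{\eta\tau}r\in L^1$, and
$c(\tau)=\int_\tau^\infty r$ decays exponentially.

The identities (\ref{fdt}) follow from (\ref{lap}). Positivity follows
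from Lemma \ref{ac}. If $S=O(|\omega|^{-n})$ with $n>1$, then (\ref{fdt})
gives $S=O(|\omega|^{-n-4})$. So $S$ and $\alpha$ decrease rapidly, and
all derivatives of $c$ are bounded. They decay exponentially by
interpolation. \qed

This completes the proof of Theorem \ref{mixing}. By (\ref{fdt}), the
pair $(c,r)$ indeed solves (\ref{kr}), (\ref{corr}). In the rest of the
paper $q=0$, and we write $k=\nu''(c)$ and
$\hat k=\sum_pp(p-1)g_pS^{*(p-2)}$.

\subsection{The associated non-commutative process}

On the full Fock space with vacuum ${\bf v}$ and trace $\phi$, let
$L_s=\ell_s+\ell_s^*$ be the semicircular process with
$\ell_s^*\ell_t=k(s-t)$. Formally, $L_s$ is the Hessian of the potential
along the trajectory. Let ${\bf X}_s$ solve
${\bf X}''_s=(L_s-\mu){\bf X}_s$ with ${\bf X}_0=0$ and ${\bf X}'_0=1$.

\begin{prop}\label{chaos}
We have $\phi({\bf X}_s)=r(s)$, whereas
$\limsup_{s\to\infty}s^{-1}\log\phi({\bf X}_s^*{\bf X}_s)>0$.
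\end{prop}

\prf Define $\xi_s$ by
$\xi_s=r(s){\bf v}+\int_0^sr(s-u)\ell_u\xi_u\,\rd u$. Then
$\ell_s^*\xi_s=((kr)*\xi)(s)$, and so $\xi''=(L_s-\mu)\xi$. Hence
$\xi_s={\bf X}_s{\bf v}$, which proves the first claim, as in
\cite{FB,GM}.

Suppose that $\int e^{-2\eta s}\|\xi_s\|^2\rd s<\infty$ for some
$\eta>0$. Then $y(\omega)=\|\hat\xi(\eta+i\omega)\|^2$ is integrable and
satisfies the ladder equation $|A(\eta+i\omega)|^2y=1+\hat k*y$. We
multiply by $S$, integrate, and use $\hat k*S\ge(p_0-1)\alpha$:
$$\int\Big|\frac{A(\eta+i\omega)}{A(i\omega)}\Big|^2\alpha y\,\rd\omega
>(p_0-1)\int\alpha y\,\rd\omega .$$
The ratio tends to $1$ uniformly as $\eta\to0$. So this is impossible
for small $\eta$. \qed

\section{Description of $(C,R)$ as a fixed point}\label{s.fixed}

We write $XY$ for the composition of two kernels on $\R^2$, $X\cdot Y$
for their pointwise product, and $X^T$ for the transpose. Stationary
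functions such as $c,r,k,m$ are viewed as kernels depending on $s-t$.
One-time functions such as $\mu$ act by multiplication.

\subsection{Two feedback terms}

The linearized equations have neutral modes which come from the
spherical constraint and from the energy. We remove them by adding two
terms that vanish on true solutions.

Let $U=(C,R,K,B)$, where $K(s)$ and $B(s)$ will play the roles of
$\partial_1\partial_2C(s,s)$ and $\partial_1C(s,s)$. Define
$$D(s,t)=\nu'_{s,t}(C(s,t)),\qquad\Sigma(s,t)=\nu''_{s,t}(C(s,t))R(s,t),$$
$$E(s)=\int(D\cdot R)(s,u)\,\rd u,\qquad\Psi(s)=E(s)+\int(\Sigma\cdot C)(s,u)\,\rd u,$$
$$\mu=K+\Psi+B,\qquad
\gamma(s)=\frac12-\sum_pg_p\lambda_p(s)-\Big(\frac{K(s)}2-E(s)\Big).$$
Thus $\gamma$ is the difference between the prescribed energy and the
current energy. Let $R^\sharp$ be the causal inverse of
$\partial_s^2+\mu-\Sigma$, and set
$$C^\sharp=R^\sharp(D+2\gamma)R^{\sharp T},\quad
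K^\sharp(s)=\partial_1\partial_2C^\sharp(s,s),\quad
B^\sharp(s)=\partial_1C^\sharp(s,s).$$
We write $\Gamma_\lambda(U)=(C^\sharp,R^\sharp,K^\sharp,B^\sharp)$. The
equilibrium $U_0=(c,r,1,0)$ is a fixed point of $\Gamma_{\bf1}$.

\begin{lem}\label{equiv}
The fixed points of $\Gamma_\lambda$ which equal $U_0$ at negative
times, and have the decay required of a solution, are exactly the
solutions. There is at most one of them, and it satisfies $B=\gamma=0$.
\end{lem}

\prf Put $d(s)=C(s,s)$. Differentiate $C=R(D+2\gamma)R^T$, using
$\partial_s^2R=1+(\Sigma-\mu)R$. For $s\ne0$ we obtain
\begin{equation}\label{diag}
d'=2B,\qquad B'=K-\mu d+\Psi,\qquad K'=2\gamma-2\mu B+2E' .
\end{equation}
At a fixed point this becomes
$$(d-1)'=2B,\qquad B'=-\mu(d-1)-B,\qquad\gamma'=-\gamma+\mu B .$$
At $s=0^+$ we have $d=K=1$, $B=0$ and $E=\sum g_p\lambda_p$, so that
$\gamma=0$. Hence $d-1$, $B$ and $\gamma$ vanish identically, and
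$(C,R)$ is a solution.

Conversely, a solution satisfies (\ref{diag}) with $d=1$ and without the
term $2\gamma$. So $\mu=K+\Psi$ and $K/2-E$ is conserved. It is
therefore a fixed point.

Finally, let $\Delta(s_1)$ be the uniform distance between two fixed
points on $\{s,t\le s_1\}$. Subtracting the equations gives
$\Delta(s_1)\le M\int_0^{s_1}\Delta$ on bounded intervals. Hence
$\Delta=0$. \qed

\subsection{Linearization}

We introduce two parameters $\kappa\in[0,1]$ and $\theta\in\{0,1\}$, and
put $k_1=\nu'''(c)$. Given $u=(\delta C,\delta R,\delta K,\delta B)$,
with $\delta C$ symmetric and $\delta R$ causal, set
$$\delta D=\kappa\,k\cdot\delta C,\qquad
\delta\Sigma=\kappa\,(k\cdot\delta R+k_1\cdot r\cdot\delta C),$$
$$\delta E(s)=\int(\delta D\cdot r+m\cdot\delta R)(s,t)\,\rd t,$$
$$\delta\Psi(s)=\delta E(s)+\int(\delta\Sigma\cdot c+k\cdot r\cdot\delta C)(s,t)\,\rd t,$$
$$\delta\mu=\delta K+\delta\Psi+\delta B,\qquad
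\delta e=\delta K/2-\delta E,\qquad\delta\gamma=-\theta\,\delta e .$$
Define $\Ta u=(\delta C^\sharp,\delta R^\sharp,\delta K^\sharp,\delta B^\sharp)$ by
\begin{equation}\label{lin}
\begin{gathered}
\delta R^\sharp=r(\delta\Sigma-\delta\mu)r,\\
\delta C^\sharp=\delta R^\sharp mr^T+rm\,\delta R^{\sharp T}+r(\delta D+2\delta\gamma)r^T,
\end{gathered}
\end{equation}
where $\delta K^\sharp$ and $\delta B^\sharp$ are the diagonal values of
$\partial_1\partial_2\delta C^\sharp$ and $\partial_1\delta C^\sharp$.
For $\kappa=\theta=1$, $\Ta$ is the derivative of $\Gamma_{\bf1}$ at
$U_0$.

Let $\Ea=C_b(\R^+)^2\times\C^2$. We regard $u$ as the $\Ea$-valued
function
$$u(s)=\big(\delta C(s,s-\cdot),\ \delta R(s,s-\cdot),\ \delta K(s),\ \delta B(s)\big).$$
Then $\Ta u(s)=\int_0^\infty\Ta_yu(s-y)\,\rd y$. For instance, the second
component of $\Ta_yu(s)$ is the function
$$\tau\mapsto r(y)\Big[\int_0^\infty\delta\Sigma(s,s-x)\,r(\tau-y-x)\,\rd x
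-\delta\mu(s)\,r(\tau-y)\Big].$$
The other components have the same form, since $rmr^T=c$. They involve
$r$, $c$ and, for the two scalar components, the derivatives of these
functions at positive times.

The unknown functions $\delta C,\delta R$ always appear multiplied by an
exponentially decaying function. Let $\Ea_0\subset\Ea$ be defined by the
weight $e^{\eta_0\tau}$ on the first two components. For $\eta_0$ small,
it follows that each $\Ta_y$ is compact on $\Ea$. Moreover
$\|\Ta_y\|_{\Ea\to\Ea_0}$ and the local Lipschitz constant of
$y\mapsto\Ta_y$ are bounded by $Me^{-\eta_0y}$. Thus the Laplace
transform $\hat\Ta(z)$ is analytic and compact on $\Ea$ for
$\Re z>-\eta_0$, and
\begin{equation}\label{small}
\|\hat\Ta(z)\|_{\Ea\to\Ea_0}\le M/(1+|z|),\qquad\Re z\ge-\eta_0/2 .
\end{equation}

A {\it mode of exponent $z$} is a non-zero solution of $u=\Ta u$ of the
form $u(s)=e^{zs}u(0)$. By the Fredholm alternative, $1-\hat\Ta(z)$ is
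invertible exactly when there is no such mode. The first two identities
in (\ref{diag}) do not depend on how $D$ and $\Sigma$ are related to $C$
and $R$. Their linearization gives $(z^2+z+2\mu)\,\delta C(s,s)=0$ for
every $\kappa$. Hence a mode with $\Re z\ge0$ satisfies
\begin{equation}\label{constraint}
\delta C(s,s)=0,\quad\delta B=0,\qquad\hbox{and}\quad
(z+\theta)\,\delta e=0\ \hbox{ if }\kappa=1,
\end{equation}
where the last identity comes from the third identity in (\ref{diag}).

\section{Stability of the linearized equations}\label{s.lin}

\subsection{A positive quadratic form}

Fix $\Omega\in\R$. Write $\omega'=\omega-\Omega$ and
$\tilde f(\omega)=f(\Omega-\omega)$. In particular
$\tilde\alpha(\omega)=\alpha(\omega')$.

\begin{lem}\label{ratio}
For $j\in{\mathbb Z}$,
$\int_j^{j+1}(\tilde\alpha/\alpha+\alpha/\tilde\alpha)\,\rd\omega\le M(1+|j|)^4$.
\end{lem}

\prf Let $J=[j-|\Omega|,j+1+|\Omega|]$. We have
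$\alpha\ge p_0g_{p_0}S*S^{*(p_0-2)}$, and the last factor is continuous
and positive. Therefore, for $\omega\in J$,
$$\alpha(\omega)\ge M^{-1}\int_JS\ge M^{-1}(1+|j|)^{-4}\int_J\alpha .$$
Both bounds follow. \qed

For a measurable function $w$ on $\R$, put
$$\|w\|_*^2=\int\frac{\tilde\alpha}{\alpha}|aw|^2\rd\omega,\qquad
\Qa(w)=\|w\|_*^2+\kappa\int(\hat k*\tilde w)\,\bar w\,\rd\omega .$$
The next lemma is the counterpart of Boltzmann's description of the
collision invariants.

\begin{lem}\label{form}
We have $0\le\Qa(w)\le M\|w\|_*^2$. If $\|w\|_*<\infty$ and $\Qa(w)=0$,
then $w=\varepsilon(\omega-\Omega/p_0)S$ for some $\varepsilon\in\C$,
and $\varepsilon=0$ if $\kappa<1$.
\end{lem}

\prf Write $w=fS$. On the hyperplane $\omega_1+\cdots+\omega_p=\Omega$,
consider the symmetric measure
$\rd\pi_p=(2\pi)^{2-p}\prod_{i=1}^pS(\omega_i)\,\rd\omega_1\cdots\rd\omega_{p-1}$.
By (\ref{fdt}),
$$\|w\|_*^2=\sum_ppg_p\int|f(\omega_1)|^2\rd\pi_p,$$
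$$\int(\hat k*\tilde w)\bar w\,\rd\omega=\sum_pp(p-1)g_p\int f(\omega_2)\overline{f(\omega_1)}\,\rd\pi_p .$$
Hence
$$\Qa(w)=(1-\kappa)\|w\|_*^2+\kappa\sum_pg_p\int\Big|\sum_{i=1}^pf(\omega_i)\Big|^2\rd\pi_p ,$$
which proves the bounds and the case $\kappa<1$. If $\kappa=1$ and
$\Qa(w)=0$, then $\sum_if(\omega_i)=0$ almost everywhere on the
hyperplane for $p=p_0$. The function $f$ is locally integrable and
$p_0\ge3$. Differentiating in the sense of distributions shows that $f'$
is constant, and the claim follows. \qed

A kernel of the form $X(s,t)=e^{i\Omega t}X(s-t,0)$ is described by its
{\it symbol} $\hat X(\omega)=\int X(\tau,0)e^{-i\omega\tau}\rd\tau$.
With $b=a(\omega')$, the kernels
$$X^T,\quad\partial_sX,\quad\partial_tX,\quad rX,\quad Xr,\quad Xr^T,\quad k\cdot X$$
have the respective symbols
$$\tilde{\hat X},\quad i\omega\hat X,\quad-i\omega'\hat X,\quad\hat X/a,\quad
\hat X/b,\quad\hat X/\bar b,\quad\hat k*\hat X .$$
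Note that $\tilde a=\bar b$, and that $b-\bar b=i\omega'\tilde\alpha$ by
(\ref{fdt}).

\begin{lem}\label{odd}
Let $W$ be a bounded, continuous and odd function of $s-t$ such that
$W=\kappa\,r(k\cdot W)r^T$. Then $W$ is a multiple of $c'$, and $W=0$ if
$\kappa<1$.
\end{lem}

\prf Take $\Omega=0$. The function $W$ decays exponentially, and its
symbol satisfies $|a|^2w=\kappa\hat k*w$ and $\tilde w=-w$. So
$\|w\|_*<\infty$ and $\Qa(w)=0$. We conclude by Lemma \ref{form}. \qed

\subsection{Periodic solutions: the $H$-theorem}

\begin{prop}\label{htheorem}
Let $\theta=0$. There is no mode of exponent $i\Omega$ unless $\kappa=1$
and $\Omega=0$. In that case there is no mode with $\delta e=0$.
\end{prop}

\prf Consider such a mode. Its violation of the fluctuation-dissipation
relation is the kernel
$$W=\partial_t\delta C-\delta R+\delta R^T .$$
We show that $W$ vanishes for $s>t$, and then that the mode is zero.

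{\it Step 1: the equation for $W$.} Let $\chi,\rho,w,v$ be the symbols of
$\delta C$, $\delta R$, $W$ and $V=\kappa k\cdot W$. By (\ref{lin}),
\begin{equation}\label{symb}
ab\rho=\widehat{\delta\Sigma}-\delta\mu(0),\qquad
a\bar b\chi=a\tilde\alpha\rho+\bar b\alpha\tilde\rho+\widehat{\delta D}.
\end{equation}
Since $\partial_tc=r-r^T$, we have $\partial_tk=k_1\cdot(r-r^T)$, and
hence $V=\partial_t\delta D-\delta\Sigma+\delta\Sigma^T$. Thus
$$w=-i\omega'\chi-\rho+\tilde\rho,\qquad
v=-i\omega'\widehat{\delta D}-ab\rho+\bar a\bar b\tilde\rho .$$
We insert (\ref{symb}) and use $a-\bar a=i\omega\alpha$ and
$b-\bar b=i\omega'\tilde\alpha$. This gives the following identity and
its transpose:
\begin{equation}\label{W}
aw-v/\bar b=i\Omega\,\alpha\tilde\rho,\qquad
\bar b\tilde w-\tilde v/a=i\Omega\,\tilde\alpha\rho .
\end{equation}
Directly from the definition of $W$, we also have
\begin{equation}\label{W2}
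W+W^T=i\Omega\,\delta C,\qquad\omega w+\omega'\tilde w=-\Omega(\rho-\tilde\rho).
\end{equation}

The mode decays exponentially in $|s-t|$, so all these symbols are
continuous. Iterating (\ref{symb}) and (\ref{W}) shows that $\chi$, $w$
and $v$ decrease rapidly. With Lemma \ref{ratio}, this justifies all the
integrals below. By (\ref{constraint}), $W(t,t)=0$.

If $\Omega=0$, then $W$ is odd, and Lemma \ref{odd} shows that
$W=\varepsilon r$ for $s>t$, with $\varepsilon=0$ if $\kappa<1$. In Steps
2 to 4 we assume $\Omega\ne0$.

{\it Step 2: a symmetry.} Put
$n=|a|^2w/\alpha+\tilde v/\tilde\alpha$. Eliminating $\rho$ and
$\tilde\rho$ between (\ref{W}) and (\ref{W2}) gives
$(b\tilde w-\tilde v/a)/\tilde\alpha=(\bar aw-v/\bar b)/\alpha$. After
multiplication by $a\bar b$, this reads
\begin{equation}\label{sym}
\bar bn=a\tilde n .
\end{equation}

By Lemma \ref{ratio} and Jensen's inequality,
$\log(\tilde\alpha/\alpha)$ is integrable against
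$(1+\omega^2)^{-1}\rd\omega$. So there is an outer function $\psi$ of the
upper half-plane with $|\psi|^2=\tilde\alpha/\alpha$; see \cite{Ko} for
the facts on Hardy spaces used here. The functions $\tilde\psi$ and
$1/\bar\psi$ are outer in the lower half-plane and have the same
modulus. Hence $\tilde\psi=\zeta\psi\alpha/\tilde\alpha$ for a constant
$\zeta$ with $|\zeta|=1$.

Define $h=\psi\alpha n/a$. Then (\ref{sym}) becomes
\begin{equation}\label{hsym}
\tilde h=\zeta h .
\end{equation}
Moreover $|h|^2=I_1+I_2+2I_3$ and $\Qa(w)=\int(I_1+I_3)$, where
$$I_1=\frac{\tilde\alpha}\alpha|aw|^2,\qquad
I_2=\frac\alpha{\tilde\alpha}\Big|\frac{\tilde v}a\Big|^2,\qquad
I_3=\Re(\tilde v\bar w).$$

{\it Step 3: the balance identity $\Qa(w)=\frac12\|h\|_2^2$.} Write
$\langle X,Y\rangle=\int\hat X\overline{\hat Y}\rd\omega$. Pair the first
equation of (\ref{symb}) with $W^T$. The term $\delta\mu$ drops out
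because $W(t,t)=0$, and we get
$$\int\rho\,\big(ab\,\overline{\tilde w}-\overline{\tilde v}\big)\,\rd\omega
=\kappa\langle k_1\cdot r\cdot\delta C,W^T\rangle .$$
Multiply by $i\Omega$, and use (\ref{W}) and (\ref{W2}):
\begin{equation}\label{pair}
\int\frac{(\bar b\tilde w-\tilde v/a)\big(ab\,\overline{\tilde w}-\overline{\tilde v}\big)}{\tilde\alpha}\,\rd\omega
=\kappa\langle k_1\cdot r\cdot(W+W^T),W^T\rangle .
\end{equation}

We take imaginary parts. Since $\Im a=\omega\alpha/2$, the left side
gives
$$\frac12\int\omega(\tilde I_1-I_2)=-\frac12\int(\omega'I_1+\omega I_2).$$
On the right side, only $\kappa\Im\langle k_1\cdot r\cdot W,W^T\rangle$
remains. By transposition, this quantity changes sign when $r$ is
replaced by $r^T$. It therefore equals
\begin{align*}
\frac\kappa2\Im\langle\partial_tk\cdot W,W^T\rangle
&=\frac12\Im\big(\langle\partial_tV,W^T\rangle-\langle\partial_tW,V^T\rangle\big)\\
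&=\frac12\int\omega'(I_3-\tilde I_3)=\frac12\int(\omega+\omega')I_3 .
\end{align*}
Thus $\int[\omega'I_1+\omega I_2+(\omega+\omega')I_3]=0$.

On the other hand, $\int(\omega+\omega')|h|^2=0$ by (\ref{hsym}).
Subtracting half of this identity from the previous one leaves
$\frac\Omega2\int(I_2-I_1)=0$. Hence $\int I_1=\int I_2$, and
$\Qa(w)=\frac12\|h\|_2^2$.

{\it Step 4: minimization over anticausal kernels.} Let $Z$ be a finite
linear combination of the functions $e^{i\omega y}(\omega+i)^{-5}$,
$y\ge0$. It is the symbol of a kernel supported in $s\le t$, and
$\|Z\|_*=\|\bar a\psi Z\|_2<\infty$ by Lemma \ref{ratio}. This kernel and
its transpose have essentially disjoint supports, so
$\Qa(Z)=\|Z\|_*^2$. By Step 3,
\begin{align*}
\Qa(w+Z)&=\Qa(w)+2\Re\int\tilde\alpha n\bar Z\,\rd\omega+\|Z\|_*^2\\
&=\|h+\bar a\psi Z\|_2^2-\tfrac12\|h\|_2^2 .
\end{align*}

The function $\bar a\psi(\omega+i)^{-5}$ is an outer element of the Hardy
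space $H^2_+$ of the upper half-plane. By the Beurling--Lax theorem, the
functions $\bar a\psi Z$ are dense in $H^2_+$. The map $f\mapsto\tilde f$
exchanges $H^2_+$ and its orthogonal complement. So by (\ref{hsym}), the
squared distance from $h$ to $H^2_+$ is exactly $\frac12\|h\|_2^2$.

Hence there is a limit $Z$, in the norm $\|\cdot\|_*$, of such
combinations with $\Qa(w+Z)=0$. By Lemma \ref{ratio}, convergence in this
norm implies convergence as tempered distributions. So $Z$ is still the
Fourier transform of a distribution supported in $\tau\le0$. Lemma
\ref{form} now gives
$$W(\tau,0)=-\varepsilon\big(ic'(\tau)+\Omega c(\tau)/p_0\big),\qquad\tau>0 .$$
Since $W(0,0)=0$ and $\Omega\ne0$, we conclude that $\varepsilon=0$.

{\it Step 5: conclusion.} In all cases we have found that
$\delta R=\partial_t\delta C-\varepsilon r$ for $s>t$, with
$\varepsilon=0$ unless $\kappa=1$ and $\Omega=0$. By (\ref{lin}),
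$\delta R=O((s-t)^3)$, and so $\delta K=\varepsilon$.

If $\kappa=1$, then $\delta D\cdot r=\partial_tm\cdot\delta C$. An
integration by parts gives $\delta E=-\varepsilon\nu(1)$, so
$\delta e=\varepsilon(\frac12+\nu(1))$. Under the assumptions of the
proposition, we therefore have $\varepsilon=0$ in every case.

It follows that $\delta\Sigma=\partial_t\delta D$ for $s>t$, and that
$$\delta\Psi(s)=\int_{-\infty}^s\partial_t(\delta D\cdot c+m\cdot\delta C)(s,t)\,\rd t=0$$
by (\ref{constraint}). So $\delta\mu=0$. We are left with
$\delta R=r\,\delta\Sigma\,r$ and
$\delta C(s,t)=-\int_t^s\delta R(s,t')\,\rd t'$. Gronwall's lemma in the
variable $s-t$ gives $\delta R=\delta C=0$. \qed

\subsection{Growing solutions}

\begin{prop}\label{stable}
For $\kappa=\theta=1$, there is no mode with $\Re z\ge0$.
\end{prop}

\prf By (\ref{constraint}), such a mode has $\delta e=0$, so it is also a
mode for $\theta=0$. Proposition \ref{htheorem} excludes $\Re z=0$. It
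remains to exclude $\Re z>0$ when $\theta=0$, which we do by continuity
in $\kappa$.

If $\kappa=0$, then (\ref{lin}) gives
$$0=\delta C(s,s)=-2\,\widehat{rc}(z)\,\delta\mu(s),\qquad
2\,\widehat{rc}(z)=\int\frac{\omega^2}{z^2+\omega^2}\,\rd\sigma^{*2}(\omega).$$
The last integral does not vanish for $\Re z>0$. So $\delta\mu=0$, and
$u=0$.

Fix $\kappa_1<1$. By Proposition \ref{htheorem} and (\ref{small}), we
have $\|(1-\hat\Ta(i\Omega))^{-1}\|\le M$ for all real $\Omega$ and all
$\kappa\le\kappa_1$. Suppose that, for one such $\kappa$, the inverse
exists on the whole half-plane $\Re z\ge0$. It is then bounded there by
$M$, by the maximum principle. So it also exists for all parameters
within a fixed distance of $\kappa$. Starting from $\kappa=0$, we deduce
that there is no mode with $\Re z\ge0$ for any $\kappa<1$.

For $\kappa=1$, the exponents of modes are isolated, by the analytic
Fredholm theorem. Suppose that $z_0$ is one of them, with $\Re z_0>0$.
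On a small circle around $z_0$, the inverses are bounded uniformly for
$\kappa$ near $1$. By the maximum principle they are bounded at $z_0$
uniformly as $\kappa\uparrow1$. Hence $1-\hat\Ta(z_0)$ is invertible for
$\kappa=1$, a contradiction. \qed

\section{Asymptotic behaviour after a quench}\label{s.quench}

We now prove Theorem \ref{main}, taking $\kappa=\theta=1$. By
Proposition \ref{stable} and (\ref{small}), there is $\eta<\eta_0/4$
such that $1-\hat\Ta(z)$ has a bounded inverse on $\Re z\ge-2\eta$. In
the identity
$$(1-\hat\Ta)^{-1}=1+\hat\Ta+\hat\Ta(1-\hat\Ta)^{-1}\hat\Ta ,$$
the last term is $O(|z|^{-2})$ as an operator from $\Ea$ to $\Ea_0$. We
invert the Laplace transform along $\Re z=-2\eta$ and obtain
\begin{equation}\label{res}
(1-\Ta)^{-1}u(s)=u(s)+\int_0^\infty\Ra_yu(s-y)\,\rd y,\qquad
\|\Ra_y\|_{\Ea\to\Ea_0}\le Me^{-2\eta y}.
\end{equation}

\subsection{Convergence to a stationary solution}

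Let $\varpi(\tau)=(1+|\tau|)^2e^{\eta|\tau|}$. Let $\Aa$ be the Banach
space of Borel kernels $X$ for which there is a function $X_\infty$ with
$$\|X\|=\sup_\tau\varpi(\tau)|X_\infty(\tau)|
+\sup_{s,t}\varpi(s-t)e^{\eta(s\wedge t)_+}|X(s,t)-X_\infty(s-t)|<\infty .$$
Similarly, let $\Aa_1$ be the space of one-time functions
$f(s)=f_\infty+O(e^{-\eta s_+})$.

The space $\Aa$ is an algebra under pointwise products and under
composition. To see the latter, let $x$ be the distance from $t'$ to the
segment joining $s$ and $t$. Then
$$|s-t'|+|t'-t|=|s-t|+2x,\qquad(s\wedge t'\wedge t)_+\ge(s\wedge t)_+-x,$$
and $(1+|\tau|)^{-2}$ dominates its own convolution square up to a
constant. Multiplication by $\Aa_1$ preserves $\Aa$. Row integrals and
diagonal values map $\Aa$ to $\Aa_1$. All these operations are bounded
and commute with $X\mapsto X_\infty$.

Let $\Xa$ be the closed subspace of $\Aa^2\times\Aa_1^2$ formed by the
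continuous $u=(\delta C,\delta R,\delta K,\delta B)$ which vanish at
negative times, with $\delta C$ symmetric and $\delta R$ causal. Put
$Y=\Sigma-k\cdot r-\mu+1+\nu'(1)$. Then
$$R^\sharp=\sum_{j\ge0}(rY)^jr,\qquad\partial_sR^\sharp=r'+r'YR^\sharp .$$
Therefore $(u,\lambda)\mapsto\Gamma_\lambda(U_0+u)-U_0$ is analytic near
$(0,{\bf1})$, with values in $\Xa$.

If $u\in\Xa$, then $u(s)=0$ for $s\le0$, and
$\|u(s)-u_\infty\|_\Ea\le M\|u\|e^{-\eta s}$ for $s\ge0$. The integral in
(\ref{res}) is thus equal to $\hat\Ra(0)u_\infty$, up to an error bounded
in $\Ea_0$ by $M\|u\|e^{-\eta s}$. Hence $1-\Ta$ is invertible on $\Xa$.

The implicit function theorem now gives a fixed point of
$\Gamma_\lambda$ in $U_0+\Xa$, which depends continuously on $\lambda$
near ${\bf1}$. By Lemma \ref{equiv}, it is the unique solution. By the
definition of $\Xa$, there is a stationary solution
$(c_\infty,r_\infty,K_\infty)$ for the mixture $\nu_\lambda$ such that,
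for $s\ge t\ge0$,
$$|C(s,t)-c_\infty(s-t)|+|R(s,t)-r_\infty(s-t)|+|K(s)-K_\infty|\le Me^{-\eta s}.$$

\subsection{The limit is a thermal equilibrium}

Put $k_\infty=\nu_\lambda''(c_\infty)$, and consider the equation
\begin{equation}\label{ladder}
W=r_\infty(k_\infty\cdot W)r_\infty^T
\end{equation}
for bounded, continuous, odd functions $W$. Differentiating
$c_\infty=r_\infty\nu_\lambda'(c_\infty)r_\infty^T$ shows that
$c_\infty'$ is a solution. The function $r_\infty-r_\infty^T$ is another
one, because the antisymmetric part of the inverse of $r_\infty$ is that
of $-k_\infty\cdot r_\infty$.

The operator in (\ref{ladder}) is compact, and it depends continuously
on $\lambda$ in norm. For $\lambda={\bf1}$, its space of fixed vectors
has dimension one by Lemma \ref{odd}. So this dimension is at most one
for $\lambda$ near ${\bf1}$. Hence $r_\infty=-\beta_\infty c_\infty'$ on
$\R^+$ for some constant $\beta_\infty$. Differentiating at $0^+$ gives
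$\beta_\infty=1/K_\infty$.

The limits of $E$ and $\mu$ are therefore $\beta_\infty\nu_\lambda(1)$
and $\beta_\infty^{-1}+\beta_\infty\nu_\lambda'(1)$. Integrating
(\ref{kr}) once yields (\ref{mct}) for $(\beta_\infty,\nu_\lambda)$.
Finally, $\gamma=0$ is the relation (\ref{energy}). This proves Theorem
\ref{main}. \qed

\section{Description of $C$ as the limit of the Hamiltonian flow}\label{s.limit}

We prove Theorem \ref{finite}. The method is standard. See \cite{DS} for
the corresponding limit of Langevin dynamics started from the Gibbs
measure.

{\it Step 1: the equations on the half-line.} By (\ref{corr}),
$(\partial_s^2+\mu)C=\Sigma C+DR^T$. For $t<0$ and $s>t$, put
$G=\partial_tC-R$. Differentiate this equation in $t$ and subtract
(\ref{kr}):
\begin{align*}
(\partial_s^2+\mu(s))G(s,t)={}&\int_t^s\Sigma(s,u)G(u,t)\,\rd u\\
&+\int_{-\infty}^t\nu''_{s,u}(C(s,u))\,G(s,u)\,r(t-u)\,\rd u .
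\end{align*}
Since $G=0$ for $s\le0$, Gronwall's lemma gives $G\equiv0$. The
contribution of negative times to $\Sigma C+DR^T$ is then the integral of
a derivative. For $s,t\ge0$ we obtain
\begin{equation}\label{half}
\begin{aligned}
(\partial_s^2+\mu(s))C(s,t)={}&\int_0^s\Sigma(s,u)C(u,t)\,\rd u+\int_0^tD(s,u)R(t,u)\,\rd u\\
&+f(s)C(t,0),
\end{aligned}
\end{equation}
where $f(s)=\sum_ppg_p\lambda_pC(s,0)^{p-1}$. Recall also that
$\mu=K-\partial_1^2C(s,s)-K=K+\Psi$ reduces to $\mu=K+\Psi$, where
$\Psi(s)$ is the right side of (\ref{half}) at $t=s$.

{\it Step 2: planting.} Let ${\cal Z}$ be the partition function of
$\sum H_p$. Since $\beta<\beta_d$, we have $\nu'(x)\le x/(1-x)$, and thus
$\nu(x)+x+\log(1-x)\le0$ on $[0,1)$. Under this condition,
$N^{-1}\log({\cal Z}/\E{\cal Z})\to0$ in probability \cite{Ta,Ch}.

Let $\P^*$ have density ${\cal Z}/\E{\cal Z}$ with respect to the
original law $\P$. For every event $F$ and every $\epsilon>0$,
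$$\P(F)\le o(1)+e^{\epsilon N}\P^*(F).$$
Under $\P^*$, the point $x(0)$ is uniform and
$$H^\lambda(x)=\check H(x)+N\sum_pg_p\lambda_p\big(x\cdot x(0)/N\big)^p,$$
where $\check H$ has mixture $\nu_\lambda$ and is independent of $x(0)$.
By rotation invariance we may take $x(0)=(1,\dots,1)$. We may also take
for $\dot x(0)$ the tangential part of a standard Gaussian vector $z^0$.

Outside an event of exponentially small probability, we have
$|z^0|\le2\sqrt N$, and $|\nabla\check H|\le M\sqrt N$ and
$\|\nabla^2\check H\|\le M$ on the ball of radius $2\sqrt N$. This is the
usual net bound for Gaussian tensors. On this good event, the vector
field in (\ref{newton}) is Lipschitz uniformly in $N$ on sets where
$|x|\le2\sqrt N$ and $|\dot x|\le M\sqrt N$.

By Gronwall's lemma, the two observables of Theorem \ref{finite} are then
$MN^{-1/2}$-Lipschitz functions of the underlying standard Gaussian
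variables on the good event. Lipschitz extension and Gaussian
concentration show that their deviations have exponentially small
probability under $\P^*$. It therefore suffices to identify their limits
in $\P^*$-probability.

{\it Step 3: state evolution.} We use \cite[Proposition 3.1]{AMS}, in the
following form. Let $x^\ell$ be obtained by applying, to each coordinate
of $(z^0,\dots,z^\ell)$, a fixed Lipschitz function, and let
\begin{equation}\label{amp}
z^{\ell+1}=\nabla\check H(x^\ell)
-\sum_{j<\ell}\nu_\lambda''(\E X_\ell X_j)\,\E\Big[\frac{\partial X_\ell}{\partial Z_{j+1}}\Big]x^j .
\end{equation}
Here $X_\ell$ is the same function of $(Z_0,\dots,Z_\ell)$, the variable
$Z_0$ is standard Gaussian, and $(Z_j)_{j\ge1}$ is an independent
centered Gaussian sequence with
$\E Z_{\ell+1}Z_{j+1}=\nu_\lambda'(\E X_\ell X_j)$. Then empirical
averages of pseudo-Lipschitz functions of the coordinates of
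$(z^0,\dots,z^\ell)$ converge in probability to the corresponding
expectations.

Fix a step $h>0$. Starting from $x^0=x(0)$ and $v^0=z^0$, consider the
scheme
$$x^{\ell+1}=x^\ell+hv^\ell,\qquad
v^{\ell+1}=v^\ell+h\big(\nabla\check H(x^\ell)+f(\ell h)x^0-\mu(\ell h)x^\ell\big).$$
Define $z^{\ell+1}$ by (\ref{amp}). By induction, $x^\ell$ and $v^\ell$
are affine functions of $z^0,\dots,z^\ell$ with deterministic
coefficients, so state evolution applies.

Put $C_{\ell j}=\E X_\ell X_j$ and
$hR_{\ell j}=\partial X_\ell/\partial Z_{j+1}$. Differentiating the
recursion for $X_\ell$ gives the Euler scheme for (\ref{kr}). Multiplying
it by $X_j$, and using
$\E Z_{\ell+1}X_j=h\sum_i\nu_\lambda'(C_{\ell i})R_{ji}$, gives the Euler
scheme for (\ref{half}), with the given functions $\mu$ and $f$. By the
discrete Gronwall lemma, these schemes and their difference quotients
converge on bounded intervals to $C$, $R$ and their derivatives as
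$h\to0$.

Consequently, as $N\to\infty$ and then $h\to0$, with $\ell h\to s$ and
$jh\to t$,
$$\frac{x^\ell\cdot x^j}N\to C(s,t),\qquad\frac{|v^\ell|^2}N\to K(s),\qquad
\frac{x^\ell\cdot\nabla H^\lambda(x^\ell)}N\to\Psi(s).$$
Since $\mu=K+\Psi$, the scheme solves (\ref{newton}) up to an error
$o(\sqrt N)$ in this double limit. The Lipschitz bound of Step 2 and
Gronwall's lemma show that it stays within $o(\sqrt N)$ of the true
trajectory. The convergence of $K(s)$ to $1/\beta_\infty$ was proved in
section \ref{s.quench}. \qed

\end{document}
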